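# Diverse Solutions from Linear Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding $k$ solutions of a combinatorial problem at pairwise Hamming distance at least $d$. We show that it is fixed-parameter tractable in $k+d$ for *every* family of solutions over which linear functions can be optimized. Our reduction is deterministic, makes $k^{O(d)}n^2$ calls to the optimizer, and takes $2^{O(kd\log k)}n^{O(1)}$ time. We prove that $k^{\Omega(d)}$ calls are necessary, and we determine the number of calls needed for approximation.

For minimum $s$–$t$ cuts, this improves the parameter dependence from $(kd)^{O(k^8d^8)}$ to $2^{O(kd\log k)}$. For matroid bases, it improves the polynomial-time approximation ratio from $1/6$ to $1/2-\varepsilon$. We also answer three open questions of Dehaleesan, Drange, Fomin, Golovach and Morelle on the hardness of diverse minimum cuts.

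## 1. Introduction

Let $U$ be a set of $n$ elements and let $\mathcal F\subseteq 2^U$ be a nonempty family of *solutions*. Write $\operatorname{dist}(X,Y)=|X\triangle Y|$. Given $k\ge2$ and $d\ge1$, the problem **Diversity** asks for $k$ solutions at pairwise distance at least $d$, or a report that they do not exist.

Diversity can be NP-hard when optimization over $\mathcal F$ is easy. For minimum $s$–$t$ cuts this happens already at $k=3$ [3]. Following Baste et al. [2], a line of work has asked which tractable problems remain fixed-parameter tractable (FPT) when diverse solutions are required.

### Previous results

For the parameter $k+d$, the following bounds were known. Polynomial factors are omitted.

| Solutions | Bound | Source |
|---|---|---|
| Minimum $s$–$t$ cuts | $(kd)^{O(k^8d^8)}$ | Dehaleesan et al. [6] |
| Matroid bases | $2^{O(k^2d\log(kd))}$ | Fomin et al. [9] |
| Common independent sets of two matroids | $2^{O(k^3d^2\log(kd))}$ | Fomin et al. [9] |
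| Perfect matchings, and the linear-matroid cases of the two previous rows | $2^{O(k^2d)}$, randomized | Eiben, Koana and Wahlström [8] |

The most general result is Kumabe's randomized FPT algorithm [12]. It needs two oracles. The first optimizes $\pm1$ weights. The second is an *exact extension oracle*: it finds a solution at an exactly prescribed distance from a given one, containing and avoiding prescribed elements. This second oracle has to be designed separately for each problem, and the framework's bound on the number of calls is doubly exponential (see [1]).

Ashok et al. [1] obtain $2^{O(k\ell\log(k\ell))}$ calls to a similar exact oracle. Their parameter is the solution size $\ell$, which may be arbitrarily larger than $d$.

For approximation, Goswami et al. [11] recently obtained ratio $1/6$ for matroid bases in randomized polynomial time, and ratio $1/2-\varepsilon$ in quasi-polynomial time.

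### New results

We show that optimization alone suffices. An *oracle call* takes $w\in\{-1,0,1\}^U$ and returns a solution $X$ maximizing $w(X)=\sum_{e\in X}w_e$. Ties are broken arbitrarily.

Following Kumabe [12], call $\mathcal K\subseteq\mathcal F$ a *$(k,d)$-sparsifier* if, for all $X\in\mathcal F$ and all $Y_1,\dots,Y_k\subseteq U$, some $Z\in\mathcal K$ satisfies
$$\operatorname{dist}(Z,Y_i)\ge\min\{d,\operatorname{dist}(X,Y_i)\}\qquad\text{for all }i.$$

**Theorem 1.** A deterministic algorithm computes a $(k,d)$-sparsifier with $k^{O(d)}$ members, using $k^{O(d)}n^2$ oracle calls and $k^{O(d)}n^{O(1)}$ time. With the same calls, Diversity can be solved in time
$$2^{O(kd\log k)}+k^{O(d)}n^{O(1)}.$$

This gives one deterministic algorithm for all rows of the table, with a smaller order of growth in the exponent in each case. It also covers stable matchings, minimum-cost perfect matchings, minimum-cost common bases, and minimizers of submodular functions (Section 2.4).

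The bounds on calls and size are optimal up to the constant in the exponent. No complexity assumption is needed for this.

**Theorem 2.** Let $k\ge2$ and $m\ge1$.

(a) For $d=4m+2$ and $n=kd/2$, every algorithm that decides Diversity with success probability $2/3$ needs at least $k^m/3$ oracle calls, even if it may use arbitrary real weights.

(b) For $d=2m$, some family has no $(k,d)$-sparsifier with fewer than $(k+1)^m$ members.

Next we determine how many calls are saved by accepting a smaller distance.

**Theorem 3.** Suppose that $\mathcal F$ is promised to contain $k$ solutions at pairwise distance at least $d$, and we must find $k$ solutions at pairwise distance at least an integer $\delta\ge1$.

(a) For fixed $\varepsilon>0$ and $\delta\le(1-\varepsilon)d/2$, a randomized algorithm succeeds with high probability using $2^{O(\delta^2/d)}(kn)^{O(1)}$ time and oracle calls.

(b) For $k=3$, $d\ge8$, $n\ge4d$ and $2\le\delta\le d$, success probability $2/3$ requires at least $\frac12\exp\big((\delta-2)^2/(32d)\big)$ calls, even with arbitrary real weights.

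Thus $(1/2-\varepsilon)$-approximation is FPT in $d$ alone. The best distance that polynomially many calls can guarantee has order $\min\{d,\sqrt{d\log n}\}$.

**Corollary 4.** For every fixed $\varepsilon>0$, the problem of finding $k$ matroid bases with maximum minimum distance has a randomized $(1/2-\varepsilon)$-approximation running in time $(kn)^{O(1)}$.

Finally, Dehaleesan et al. [6] ask three questions about the hardness of diverse minimum cuts. Is the problem FPT when one bounds pairwise intersections instead of distances? Does it have a polynomial kernel in $k+d$? Is it strongly NP-complete for a constant $d$?

**Theorem 5.** The following hold for minimum $s$–$t$ cuts in digraphs with unit capacities.

(a) It is NP-complete to decide whether there are three minimum cuts that pairwise share at most one edge.

(b) Diversity has no polynomial kernel in $k+d$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

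(c) For every fixed $d\ge20$, Diversity is NP-complete with $k$ given in unary.

Part (a) is sharp, since the cases of two cuts and of disjoint cuts are solvable in polynomial time [3].

## 2. The exact algorithm

For $P\subseteq U$, put $\operatorname{dist}_P(X,Y)=|(X\triangle Y)\cap P|$. Given $Q\subseteq U$, let $w$ be $1$ on $P\cap Q$, $-1$ on $P\setminus Q$, and $0$ elsewhere. Then $w(X)=|P\cap Q|-\operatorname{dist}_P(X,Q)$. So one oracle call returns a solution minimizing $\operatorname{dist}_P(\cdot,Q)$. We denote this solution by $\operatorname{near}_P(Q)$.

We never try to recover a particular unknown solution $X$. We look for a query that is closer to $X$ than to the sets we want to avoid. The triangle inequality then forces any answer to be far from those sets.

**Lemma 6.** Let $X\in\mathcal F$, let $P,Q,Y\subseteq U$, and put $D_Y=(X\triangle Y)\cap P$. Then
$$\operatorname{dist}(\operatorname{near}_P(Q),Y)\ \ge\ |D_Y|-2|D_Y\cap(Q\triangle X)|.$$

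*Proof.* Let $Z=\operatorname{near}_P(Q)$ and $E=(Q\triangle X)\cap P$. Since $X$ is a solution, $\operatorname{dist}_P(Q,Z)\le|E|$. Hence
$$\operatorname{dist}(Z,Y)\ge\operatorname{dist}_P(Q,Y)-\operatorname{dist}_P(Q,Z)\ge|D_Y\triangle E|-|E|=|D_Y|-2|D_Y\cap E|.\qquad\square$$

### 2.1 Masks

Our queries are obtained from known sets by flipping the elements of a *mask*. Masks resemble the separating collections of [10], but they must also control sets of unbounded size.

**Lemma 7.** For $k\ge2$ and $r\ge1$, one can construct in time $k^{O(r)}n^{O(1)}$ a family $\mathcal S$ of at most $k^{O(r)}n$ subsets of $U$ with the following property. For all $D,D_1,\dots,D_k\subseteq U$ with $|D|\le r$, some $S\in\mathcal S$ contains $D$ and satisfies
$$|D_i|-2|D_i\cap(S\setminus D)|\ge\min\{r,|D_i|\}\qquad\text{for all }i.\tag{1}$$

*Proof.* Put $b=\lceil\log_2(32kr)\rceil$ and $L=\max\{b,\lceil\log_2n\rceil\}$. Embed $U$ in the field $\mathbb F_{2^L}$, and write field elements as $L$-bit strings in a fixed basis. For $\alpha\ne0$, the map $u\mapsto\alpha u$ is injective. If $\alpha$ is a uniformly random nonzero element and $u\ne v$, then $\alpha(u-v)$ is also uniform and nonzero. So $\alpha u$ and $\alpha v$ agree on their first $j$ bits with probability at most $2^{-j}$.

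The *excess* of a string of length at least $b$ is its length minus $b$. Choose $\alpha\ne0$ and at most $r$ such strings, with total excess at most $r$. The associated mask consists of all $u\in U$ for which $\alpha u$ begins with one of the chosen strings. Let $\mathcal S$ be the family of all these masks.

There are $O(n+kr)$ choices of $\alpha$. The multiset of $b$-bit prefixes of the strings has at most $\binom{2^b+r}{r}=k^{O(r)}$ choices. The excesses have at most $4^r$ choices, and the remaining bits have at most $2^r$. This gives the size and time bounds.

Now fix $D,D_1,\dots,D_k$. Call $i$ *small* if $|D_i|\le2r$, and *large* otherwise. Let $B$ be the union of the sets $D_i\setminus D$ over small $i$, so that $|B|\le2kr$.

Choose $\alpha$ at random. For $u\in D$, let $\sigma_u$ be the shortest prefix of $\alpha u$ that has length at least $b$ and is not a prefix of $\alpha v$ for any $v\in B$. It exists by injectivity. Its expected excess is at most
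$$\sum_{j\ge b}|B|2^{-j}\le\frac18.$$
So the total excess exceeds $r$ with probability at most $1/8$.

Let $S$ be the set defined by $\alpha$ and the strings $\sigma_u$. It contains $D$ and avoids $B$, so (1) holds for small $i$. Each $v\notin D$ lies in $S$ with probability at most $r2^{-b}\le1/(32k)$. By Markov's inequality, each large $i$ satisfies
$$\Pr\big[\,|D_i\cap(S\setminus D)|>|D_i|/4\,\big]\le\frac1{8k}.$$
Hence some $\alpha$ avoids all these bad events. For this $\alpha$ we have $S\in\mathcal S$, and for large $i$ the left side of (1) is at least $|D_i|/2\ge r$. $\square$

### 2.2 Finding a far solution

Masks apply when the unknown solution is close to a known set. A solution that is far from every known set can be brought into this situation by looking only at a prefix of the coordinates.

**Lemma 8.** Given $r\ge1$ and $Y_1,\dots,Y_j\subseteq U$ with $1\le j\le k$, one can find a solution at distance at least $r$ from every $Y_i$, or determine that none exists. This takes $k^{O(r)}n^2$ calls and $k^{O(r)}n^{O(1)}$ time.

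*Proof.* Order $U$ arbitrarily. For every prefix $P$ of this order, every $a\le j$ and every mask $S$ from Lemma 7, test whether $\operatorname{near}_P(Y_a\triangle S)$ has the required distances.

Suppose a suitable solution $X$ exists. As $P$ grows, $\min_i\operatorname{dist}_P(X,Y_i)$ rises from $0$ to at least $r$ in steps of at most one. Fix a prefix $P$ at which it equals $r$, and let $a$ attain the minimum.

Put $D_i=(X\triangle Y_i)\cap P$ and $D=D_a$. Then $|D|=r$, and $|D_i|\ge r$ for all $i$. Take the mask $S$ given by Lemma 7 and let $Q=Y_a\triangle S$. We have $(Q\triangle X)\cap P=(S\setminus D)\cap P$. By Lemma 6 and (1), $\operatorname{near}_P(Q)$ is at distance at least $r$ from every $Y_i$. $\square$

### 2.3 Proof of Theorem 1

We use the standard representative-sets lemma [14, 10], and recall its proof.

**Lemma 9.** Given a family $\mathcal A$ of $m$-subsets of $U$ and an integer $q\ge1$, one can compute $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\le\binom{m+q}{m}$ and the following property. If $|B|\le q$ and some member of $\mathcal A$ avoids $B$, then some member of $\mathcal A'$ avoids $B$. The time is polynomial in $|\mathcal A|$, $n$, $q$ and $\binom{m+q}{m}$.

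*Proof.* Assign Vandermonde vectors in $\mathbb Q^{m+q}$, with nodes $1,\dots,n+q$, to the elements of $U$ and to $q$ dummy elements. Represent $A\in\mathcal A$ by the vector of maximal minors of its $m$ columns. Let $\mathcal A'$ index a basis of the span of these vectors.

Pad $B$ to size $q$ with dummies. The determinant formed from the columns of $A$ and $B$ is linear in the vector representing $A$, and is nonzero exactly when $A\cap B=\emptyset$. If it is nonzero for some member of $\mathcal A$, then it is nonzero for a member of the basis. $\square$

Put $r=2d$. We build the sparsifier in three steps. The first is greedy clustering, as in [9, 12].

**Step 1: centres.** Take any solution as the first centre. Using Lemma 8, repeatedly add a solution at distance at least $2d$ from all current centres.

If we reach $k+1$ centres, we output them. Each set $Y_i$ is at distance less than $d$ from at most one centre. So some centre is at distance at least $d$ from all of $Y_1,\dots,Y_k$, and the centres form a sparsifier.

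Otherwise we stop with at most $k$ centres, and every solution is within distance $r$ of one of them.

**Step 2: local queries.** With the masks of Lemma 7, compute
$$\mathcal K_0=\{\operatorname{near}_U(C\triangle S): C\text{ a centre},\ S\in\mathcal S\}.$$
Given $X\in\mathcal F$ and $Y_1,\dots,Y_k$, choose a centre $C$ within distance $r$ of $X$. Apply Lemma 7 to $D=X\triangle C$ and $D_i=X\triangle Y_i$. For the resulting mask $S$, the query $Q=C\triangle S$ has $Q\triangle X=S\setminus D$. Lemma 6 and (1) show that $\mathcal K_0$ is a $(k,d)$-sparsifier.

**Step 3: pruning.** Put $q=k(r+d)$. For each centre $C$ and each $m\in\{0,\dots,r\}$, apply Lemma 9 to
$$\{Z\triangle C: Z\in\mathcal K_0,\ \operatorname{dist}(Z,C)=m\}.$$
Let $\mathcal K$ consist of the solutions corresponding to the retained sets. Then $|\mathcal K|\le k(r+1)\binom{q+r}{r}=k^{O(d)}$.

To check that $\mathcal K$ is still a sparsifier, fix $Z\in\mathcal K_0$ and $Y_1,\dots,Y_k$. Choose a centre $C$ within distance $r$ of $Z$, and put
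$$A=Z\triangle C,\qquad B_i=Y_i\triangle C,\qquad B=\bigcup_{i:\,|B_i|\le r+d}(B_i\setminus A).$$
Since $A$ avoids $B$ and $|B|\le q$, some retained set $A'$ with $|A'|=|A|$ avoids $B$.

- If $|B_i|\le r+d$, then $A'\cap B_i\subseteq A\cap B_i$, and so $|A'\triangle B_i|\ge|A\triangle B_i|$.
- If $|B_i|>r+d$, then $|A'\triangle B_i|\ge|B_i|-r>d$.

Thus $A'\triangle C\in\mathcal K$ is at distance at least $\min\{d,\operatorname{dist}(Z,Y_i)\}$ from each $Y_i$, as required.

Finally, suppose $X_1,\dots,X_k$ are solutions at pairwise distance at least $d$. Replace them one at a time by members of $\mathcal K$, using the other current solutions as the sets $Y_i$. All pairwise distances remain at least $d$. It therefore suffices to compute the distances within $\mathcal K$ and test its $k^{O(kd)}$ subsets of size $k$. $\square$

### 2.4 Consequences

**Weighted distances.** Suppose each element $e$ contributes a positive integer $\ell_e$ to the distance, as in [6, 9]. Replace $e$ by $\min\{\ell_e,d\}$ copies. This preserves which pairs are at distance at least $d$. An oracle call becomes an optimization over $\mathcal F$ with integer weights satisfying $|w_e|\le d$.

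**Optimal solutions.** Let $\mathcal F$ be the set of minimizers of an integer-valued objective $c$ over some family. To maximize such a $w$ over $\mathcal F$, minimize $(dn+1)c-w$ over that family. Positive linear costs remain positive.

In particular, for minimum $s$–$t$ cuts each call is one minimum-cut computation. The problem of [6], with capacities and multiplicities, is therefore solvable in deterministic time $2^{O(kd\log k)}$ times a polynomial.

By classical optimization algorithms [16, 17], the same bound holds for:

- minimum-cost perfect matchings, and stable marriages;
- shortest paths with positive lengths;
- minimum-cost bases, and minimum-cost common bases or common independent sets of two matroids, given independence oracles;
- minimizers of an integer-valued submodular function;
- optimal $0/1$ solutions of a totally unimodular system.

**Several families.** Sparsifiers allow arbitrary sets $Y_i$. So the same replacement argument finds $X_i\in\mathcal F_i$, for different families $\mathcal F_1,\dots,\mathcal F_k$, subject to individual requirements $\operatorname{dist}(X_i,X_j)\ge d_{ij}$ with $d_{ij}\le d$.

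## 3. Approximation

The approximation algorithm flips random coordinates of a solution it already has, and asks for the nearest solution to the result.

**Lemma 10.** Fix $\varepsilon\in(0,1)$. Let $X\in\mathcal F$ and $Y_1,\dots,Y_j\subseteq U$, with $1\le j\le k$. Suppose that
$$r=\min_i\operatorname{dist}(X,Y_i)=\operatorname{dist}(X,Y_a)\qquad\text{and}\qquad 0<\delta\le(1-\varepsilon)r.$$
There is a probability $p=p(k,r,\delta)$ with the following property. If $Q$ is obtained from $Y_a$ by flipping each coordinate independently with probability $p$, then $\operatorname{near}_U(Q)$ is at distance at least $\delta$ from all $Y_i$ with probability at least $k^{-O(1)}2^{-O(\delta^2/r)}$. The constants depend only on $\varepsilon$.

*Proof.* Since $\delta<r$, there is $\theta>0$ with
$$\Lambda:=r\ln\cosh\theta=\theta\delta+\ln(2k).\tag{2}$$
Set $p=e^{-\theta}/(2\cosh\theta)$.

We first bound $\Lambda$. Choose $\theta_0$ and $c>0$, depending only on $\varepsilon$, such that $\ln\cosh x\ge(1-\varepsilon/2)x$ for $x\ge\theta_0$ and $\ln\cosh x\ge cx^2$ for $0\le x\le\theta_0$.

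- If $\theta\ge\theta_0$, then $\theta\delta\le(1-\varepsilon)r\theta\le(1-\varepsilon/2)\Lambda$.
- If $\theta\le\theta_0$, then $\theta\delta\le\delta\sqrt{\Lambda/(cr)}\le\Lambda/2+\delta^2/(2cr)$.

In both cases, (2) gives $\Lambda=O(\delta^2/r+\log k)$.

Put $D_i=X\triangle Y_i$ and $M_i(Q)=|D_i|-2|D_i\cap(Q\triangle X)|$. Let $G$ be the set of queries $Q$ with $M_i(Q)\ge\delta$ for all $i$. By Lemma 6, every query in $G$ succeeds.

Let $\mu$ be the distribution of our query. Let $\nu$ be the distribution obtained by applying the same noise to $X$ instead of $Y_a$. Under $\nu$, the variable $M_i$ is a sum of $|D_i|\ge r$ independent signs, each equal to $-1$ with probability $p$. Since $(1-p)e^{-\theta}+pe^{\theta}=1/\cosh\theta$, Markov's inequality gives
$$\nu(M_i<\delta)\le e^{\theta\delta}(\cosh\theta)^{-r}=\frac1{2k}.$$
Hence $\nu(G)\ge1/2$.

The product distributions $\mu$ and $\nu$ differ in exactly $r$ coordinates. Therefore
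$$\sum_Q\frac{\nu(Q)^2}{\mu(Q)}=\left(\frac{(1-p)^2}{p}+\frac{p^2}{1-p}\right)^r=(4\cosh^2\theta-3)^r\le e^{8\Lambda},$$
where we used $4u-3\le u^4$ with $u=\cosh^2\theta$. By Cauchy–Schwarz, $\nu(G)^2\le\mu(G)e^{8\Lambda}$. Thus $\mu(G)\ge e^{-8\Lambda}/4$. $\square$

To use the lemma without knowing $X$, try all $a\le j$ and all integers $r$ with $\delta/(1-\varepsilon)\le r\le n$, repeat, and check the answers. Computing $p$ to polynomially many bits makes the sampling error negligible.

**Proof of Theorem 3(a).** We use the usual greedy argument for dispersion [15], starting from any solution. Suppose fewer than $k$ solutions have been chosen. Each is at distance less than $d/2$ from at most one of the $k$ promised solutions. So some solution has minimum distance $r\ge d/2$ from the chosen ones. By Lemma 10, $2^{O(\delta^2/d)}(kn)^{O(1)}$ trials find a solution at distance at least $\delta$ from all of them, except with probability $2^{-n}/k$. Add it and repeat. $\square$

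**Remark.** With randomization, $\pm1$ weights also suffice for the exact problem, so Kumabe's second oracle can be dropped without strengthening his first. In Step 1 of Section 2.3, use Lemma 10 with $\delta=2d$ and $\varepsilon=1/3$. If no new centre is found, then with high probability every solution is within distance $3d$ of a centre. Steps 2 and 3 use only $\pm1$ weights and work unchanged with $r=3d$.

**Proof of Corollary 4.** Given bases $Y_1,\dots,Y_j$ with $j<k$, let $r=\max_X\min_i\operatorname{dist}(X,Y_i)$, where $X$ ranges over bases. By the greedy argument above, it suffices to find a basis at distance at least $(1-\varepsilon)r$ from all $Y_i$. We may assume $r>0$.

If $r\le4\varepsilon^{-2}\ln(2k)$, then Lemma 10 with $\delta=(1-\varepsilon)r$ succeeds with probability $k^{-O(1)}$.

For larger $r$ we follow [11]. Maximize $\min_i x(U\setminus Y_i)$ over the base polytope. The optimum is at least $r/2$, because $\operatorname{dist}(X,Y_i)=2|X\setminus Y_i|$ for bases. Swap rounding [5] turns $x$, in polynomial time, into a random basis $Z$ such that for every $A\subseteq U$,
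$$\Pr\big[\,|Z\cap A|<(1-\varepsilon)x(A)\,\big]\le e^{-\varepsilon^2x(A)/2}.$$
For $A=U\setminus Y_i$, this probability is at most $1/(2k)$. So $Z$ succeeds with probability at least $1/2$.

Run both procedures polynomially many times, trying all values of $r$ in the first, and keep the best basis. $\square$

## 4. Oracle lower bounds

Both query lower bounds hide one solution. Fix a family $\mathcal F_0$ and a deterministic oracle for it. Say that $w\in\mathbb R^U$ *exposes* $X$ if $w(X)>\max_{Y\in\mathcal F_0}w(Y)$. An oracle for $\mathcal F_0\cup\{X\}$ may copy the oracle for $\mathcal F_0$ on every query that does not expose $X$.

Suppose $X$ is random and each fixed $w$ exposes it with probability at most $\pi$. Run an algorithm limited to $T$ calls on $\mathcal F_0$ and on $\mathcal F_0\cup\{X\}$, with the same random bits. The queries of the first run are independent of $X$. Hence the two runs differ with probability at most $T\pi$.

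**Proof of Theorem 2.** (a) Identify a word $(x_0;x_1,\dots,x_{2m})$ over $\mathbb Z_k$ with the set of pairs $(j,x_j)$. Two words are at distance at least $d=4m+2$ exactly when they differ in every position. The *sum* of a word is $x_1+\dots+x_{2m}\in\mathbb Z_k$.

Let $\mathcal F_0$ consist of the words with $x_0\ne0$ and sum zero, together with the words with $x_0=0$ and nonzero sum.

Any $k$ words at pairwise distance $d$ use each symbol once in each position. Their sums therefore add up to $mk(k-1)=0$ in $\mathbb Z_k$, and exactly one of them has $x_0=0$. They cannot all lie in $\mathcal F_0$, so $\mathcal F_0$ is a no-instance.

For $a\in\mathbb Z_k^m$, let $X_a=(0;a_1,-a_1,\dots,a_m,-a_m)$. The family $\mathcal F_0\cup\{X_a\}$ is a yes-instance, since it contains the words
$$(i;\ a_1+i,\,-a_1-i,\ \dots,\ a_m+i,\,-a_m-i),\qquad i\in\mathbb Z_k.$$

If $a\ne a'$, exchange the symbols of $X_a$ and $X_{a'}$ in one position where they differ. This gives two members of $\mathcal F_0$ whose total weight is $w(X_a)+w(X_{a'})$. So no query exposes both $X_a$ and $X_{a'}$. For uniform $a$ we may therefore take $\pi=k^{-m}$. The two runs must differ with probability at least $1/3$, which gives $T\ge k^m/3$.

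(b) Take all words in $\mathbb Z_{k+1}^m$, encoded as above. Each word $x$ is the only word at distance $2m$ from all of $x+(i,\dots,i)$, for $i=1,\dots,k$. So every sparsifier contains every word. $\square$

**Proof of Theorem 3(b).** We may take $n=4d$, since unused elements can be added. Identify sets with vectors in $\{\pm1\}^n$. Maximizing $w(X)$ is then the same as maximizing $w\cdot x$.

Put $\rho=\lfloor(\delta-1)/2\rfloor$. Let $\mathcal F_0$ be the union of the Hamming balls of radius $\rho$ around $\mathbf 1$ and $-\mathbf 1$. It has no three points at pairwise distance at least $\delta$. Let $x$ be uniformly random. By Hoeffding's inequality, $\mathbf 1,-\mathbf 1,x$ are at pairwise distance at least $d$ with probability at least $1-2e^{-d/2}>0.96$.

Fix a query $w$. Let $I$ index its $\rho$ largest entries in absolute value, and let $\eta$ be the next largest absolute value. Consider the two vectors that follow the signs of $w$ on $I$ and are constant outside $I$. Both lie in $\mathcal F_0$, and averaging them gives
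$$\max_{y\in\mathcal F_0}w\cdot y\ge\sum_{e\in I}|w_e|.$$
Let $w'$ be obtained by clipping the entries of $w$ to $[-\eta,\eta]$. Then
$$w\cdot x\le w'\cdot x+\sum_{e\in I}|w_e|-\rho\eta.$$
So exposure implies $w'\cdot x>\rho\eta$. This is impossible if $\eta=0$. Otherwise, by Hoeffding's inequality, it has probability at most $\pi=e^{-\rho^2/(8d)}$.

A correct output on $\mathcal F_0\cup\{x\}$ must contain $x$. The three points output by the run on $\mathcal F_0$ include $x$ with probability at most $3\cdot2^{-n}$. Therefore $T\pi+3\cdot2^{-n}\ge0.96\cdot\frac23$, which gives $T\ge1/(2\pi)$. The claim follows from $\rho\ge(\delta-2)/2$. $\square$

## 5. Hardness of diverse minimum cuts

### Path systems

Take $\lambda$ internally disjoint directed $s$–$t$ paths, each with at least two edges, and number the edges of each path from $1$. A *position vector* $x$ selects one edge $x_P$ on each path $P$. An *implication* is a constraint
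$$x_P\ge a\ \Longrightarrow\ x_Q\ge b,\qquad a,b\ge2.$$
We represent it by an arc from the tail of edge $a$ of $P$ to the tail of edge $b$ of $Q$. All capacities are one.

Every cut contains an edge of each path, and the cut at $s$ has exactly $\lambda$ edges. So a minimum cut contains exactly one edge of each path and no other arc, and its source side meets each path in an initial segment. It follows that *the minimum cuts are exactly the position vectors satisfying all implications*. Below, "cut" means minimum cut.

The *overlap* of two cuts is the number of edges they share. Overlap at most $\tau$ is equivalent to distance at least $2(\lambda-\tau)$.

Suppose two paths are divided into the same number of consecutive nonempty segments. Implications in both directions, between the first positions of corresponding segments, force every cut to use corresponding segments. We call this *tying* the paths. A path of *multiplicity* $\mu$ consists of $\mu$ copies tied edge by edge.

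Membership in NP is immediate in parts (a) and (c), so we prove only hardness.

### Proof of Theorem 5(a)

List colouring of bipartite graphs with colours $\{1,2,3\}$ is NP-complete [13]. Given an instance, add left vertices $u_1,u_2,u_3$, right vertices $v_1,v_2,v_3$, and edges $u_iv_j$ for $i\ne j$. If colour $i$ is forbidden at an original vertex, join that vertex to whichever of $u_i,v_i$ lies on the opposite side. The instance is solvable exactly when the resulting graph $H$ has a proper 3-colouring in which $u_1,u_2,u_3$ receive distinct colours.

Create a three-edge path for each vertex of $H$. For each edge $uv$ with $u$ on the left, add the implication $x_u\ge3\Rightarrow x_v\ge2$. Also create three two-edge paths with positions $z_1,z_2,z_3$, tied so that $z_i=2$ exactly when $x_{u_i}=3$.

Suppose three cuts have pairwise overlap at most one. On each two-edge path, some pair of cuts agrees. There are only three pairs, so each of these paths has exactly one agreeing pair, the three pairs are distinct, and the cuts use distinct edges on every three-edge path.

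Colour a left vertex $u$ by the cut with $x_u=3$, and a right vertex $v$ by the cut with $x_v=1$. The implications make this colouring proper. The pair agreeing on $z_i$ consists of the two cuts other than the colour of $u_i$. Hence $u_1,u_2,u_3$ have distinct colours.

Conversely, given such a colouring, assign these positions to the corresponding cuts. On each three-edge path, give the other two positions to the other two cuts. All implications hold, and each pair of cuts overlaps exactly once. $\square$

### Proof of Theorem 5(b)

We use OR-cross-composition [4]. Take $2^h$ instances of the NP-hard problem constructed in part (a), where $h\ge1$ and all have the same number $N$ of three-edge paths. By [4], it suffices to construct in polynomial time one instance with $k+d\le(N+h)^{O(1)}$ that is positive exactly when some input instance is positive. Index the inputs by $\sigma\in\{0,1\}^h$, and put
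$$k=h+3,\qquad\beta=h+1,\qquad\tau=(\beta+1)(k-2)+\beta.$$
We ask for $k$ cuts with pairwise overlap at most $\tau$. The first $h$ cuts will force the last three into the same input instance. There are four kinds of paths.

1. **Flags.** For each $i\le k$, take a $k$-edge path of multiplicity $\tau+1$, with position $y_i$. Also take a two-edge path of multiplicity $\beta+1$, with position $f_i$. Tie them so that $f_i=2$ exactly when $y_i=k$. A cut *holds flag $i$* if $f_i=2$.

2. **Penalties.** For each $i\le h$ and each $j$ with $i<j\le k$, take $\beta-(i-1)$ paths with $k$ edges. Holding flag $i$ or flag $j$ implies using the last edge of each of these paths.

3. **Addresses.** For each $j\le h$, take a path $A_j$ whose edges are the binary strings of length $j$ in lexicographic order. Tie these paths so that the string on $A_j$ is a prefix of the string on $A_h$. The latter is the *address* of the cut.

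4. **Inputs.** Concatenate corresponding paths of the input instances in lexicographic order, obtaining $N+3$ paths. Tie their segments to $A_h$. Place the implications of instance $\sigma$ inside the segments numbered $\sigma$.

A cut whose address is smaller than $\sigma$ fails all premises of instance $\sigma$. A cut whose address is larger satisfies all its conclusions. So, on the input paths, a cut with address $\sigma$ is exactly a cut of instance $\sigma$.

The construction takes polynomial time and has $\lambda=N+h^{O(1)}$ paths. Thus $k$ and $d=2(\lambda-\tau)$ have the required size.

*Soundness.* Suppose $k$ cuts have pairwise overlap at most $\tau$. They take distinct values of each $y_i$, so each flag is held by exactly one cut. Two cuts holding $c$ and $c'$ flags share $(\beta+1)(k-c-c')$ edges on the flag paths. Hence $c+c'\ge2$. If one cut held no flag, the others would hold at least $2(k-1)>k$ flags. So each cut holds exactly one flag, and we number the cuts accordingly.

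After the flag paths, each pair may share $\beta$ further edges. After the penalty paths, a pair $i<j$ with $i\le h$ may share at most $i-1$ further edges.

We claim that, for each $i\le h+1$, the cuts $i,\dots,k$ agree on their first $i-1$ address bits. This is trivial for $i=1$. If it holds for some $i\le h$, then cut $i$ has used its remaining overlap with every later cut on $A_1,\dots,A_{i-1}$. It must therefore differ from all of them in bit $i$. So they agree with one another in bit $i$, which proves the claim.

The last three cuts thus have a common address $\sigma$. Each pair of them shares $h$ address edges, and hence at most $\beta-h=1$ edge on the input paths. So instance $\sigma$ is positive.

*Completeness.* Suppose instance $\sigma$ is positive. Let cut $i$ hold flag $i$, and give the other cuts distinct values of $y_i$ below $k$. On each penalty path, give the $k-2$ unconstrained cuts distinct positions below $k$.

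The last three cuts take address $\sigma$ and follow a solution of that instance. For $i\le h$, cut $i$ takes the address obtained from $\sigma$ by flipping bit $i$, and uses the first edge of each of its input segments. All implications hold. For $i\le h$ and $j>i$, the addresses of cuts $i$ and $j$ have a longest common prefix of length $i-1$, so these cuts overlap in exactly $\tau$ edges. Each pair among the last three cuts overlaps in at most $\tau$ edges. $\square$

### Proof of Theorem 5(c)

Dürr, Guíñez and Matamala [7] proved that the following problem is NP-hard. Each *line* (row or column) $u$ of a grid has prescribed counts $r_u^1,r_u^2,r_u^3$, which sum to its length. The task is to colour the cells with colours $1,2,3$ so that every line has its prescribed counts.

By adding one row and one column required to be entirely of colour 3, we may assume that $r_u^3\ge1$ for all $u$. Let $N$ be the larger dimension of the grid.

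Add $2N$ *early* rows before the grid and $N$ *late* rows after it. Do the same for columns. A cell is *usable* unless one of its lines is early and the other is late. Let $k$ be the number of usable cells. Give each original line the quotas
$$R_u^1=r_u^1+2N,\qquad R_u^2=r_u^2+N,\qquad R_u^3=r_u^3.$$
Give each early or late line three quotas equal to $4N$. In all cases, $R_u^1\ge R_u^2\ge R_u^3\ge1$.

**Row and column paths.** For each row $u$, build an ordered rooted tree with all leaves at depth 3 and with $R_u^\gamma$ nodes at depth $4-\gamma$, for $\gamma=1,2,3$. Arrange these trees in row order. For each depth $0,1,2,3$, create a path whose edges are the nodes of that depth, from left to right. Give the root path multiplicity 4. Tie the paths so that a cut selects one root-to-leaf branch. This uses 7 paths. Create 7 paths for the columns in the same way.

**Colour paths.** Create three more paths, each divided into three segments representing the colours in the order $1,3,2$, and tie them. On colour path $j$, the segment of colour $\gamma$ has one edge if $j\le\gamma$, and $k$ edges otherwise.

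Each cut now has a cell and a colour. Add implications saying that a colour other than 1 requires a non-early row and column, and that a late row or column requires colour 2. These have the permitted form because of the order of the colours. Consequently, cuts lie only in usable cells, and they have colour 1 in early lines and colour 2 in late lines.

There are $\lambda=17$ paths. We ask for $k$ cuts with pairwise overlap at most 7, which means $d=20$.

*Soundness.* Two cuts in the same cell share at least 8 edges, so each usable cell contains exactly one cut. Two cuts of colour $\gamma$ that share a node at depth $4-\gamma$ overlap in at least $4+(4-\gamma)+\gamma=8$ edges. Hence line $u$ contains at most $R_u^\gamma$ cuts of colour $\gamma$.

After removing the early and late cells, an original line $u$ has at most $r_u^\gamma$ cells of colour $\gamma$. These bounds sum to the length of the line, so they hold with equality.

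*Completeness.* Extend a valid colouring to all usable cells using the forced colours, and create one cut per usable cell. In each line, give the cuts of colour $\gamma$ distinct nodes at depth $4-\gamma$, and extend these nodes to branches. Give each cut its own edge in each $k$-edge colour segment that it uses. There are three cases.

- Cuts in a common line with the same colour $\gamma$ share at most $4+(3-\gamma)+\gamma=7$ edges.
- Cuts in a common line with different colours share at most 7 edges.
- Cuts with no common line share at most 3 edges.

This proves hardness for $d=20$ with $k=O(N^2)$. Adding an unconstrained $k$-edge path preserves the answer for overlap 7 and increases $d$ by 2. All distances are even, so an odd $d$ is equivalent to $d+1$. $\square$

## 6. What remains open

Theorem 2 shows that our number of oracle calls is optimal up to the constant in the exponent. We have not shown that the $2^{O(kd\log k)}$ search over the sparsifier is optimal.

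Dehaleesan et al. [6] also ask for a single-exponential algorithm for cuts. Our bound is single-exponential in $d$, and Theorem 2 rules out time $2^{O(k+d)}n^{O(1)}$ for oracle algorithms. It does not rule out that running time for an algorithm specific to cuts. We also do not know the smallest $d$ for which Theorem 5(c) holds.
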